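\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[A short count of Dehn twist lattice points]{A Short Count Of Dehn Twist Lattice Points In Teichm\"uller Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han proved that the conjugates of a Dehn twist, or of a multi-twist whose exponents have one sign or are all at least two in absolute value, contribute coarsely $e^{\frac h2R}$ lattice points to a ball of radius $R$ in a Teichm\"uller space of dimension $h$. We give a short proof with the same uniformity of constants. The estimates of hyperbolic length in the original argument are replaced by one inequality between intersection numbers, obtained by counting pairs of integers. This inequality also determines how far such a twist moves any point of Teichm\"uller space, thick or thin, up to an explicit error.
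\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
By a theorem of Margulis \cite{Margulis}, the orbits of the fundamental group of a compact negatively curved manifold grow purely exponentially in the universal cover. Athreya, Bufetov, Eskin and Mirzakhani \cite{ABEM} found the analogue for the mapping class group: an orbit has asymptotically a constant times $e^{hR}$ points in a Teichm\"uller ball of radius $R$, where $h$ is the dimension of Teichm\"uller space. Maher \cite{Maher} showed that almost all of these points come from pseudo-Anosov elements.

Han \cite{Han} counted the points that come from conjugacy classes of twists, and found that the exponent drops to $\frac h2$. Dowdall and Masur \cite{DM} later bounded the count for all multi-twists together by $e^{(\frac h2+\delta)R}$ for every $\delta>0$. Because of the $\delta$, their result does not contain Han's theorem, and we know of no proof of that theorem other than the original one. The purpose of this paper is to give a simpler proof.

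\subsection{Statement of Main Results}
Let $S_{g,n}$ be the oriented surface of genus $g$ with $n$ punctures, and assume $h=6g-6+2n>0$. We write $\Mod_{g,n}$ for its mapping class group, $(\T_{g,n},d_\T)$ for its Teichm\"uller space with the Teichm\"uller metric, and $B_R(X)$ for a closed ball. A \emph{curve} is an isotopy class of essential, non-peripheral simple closed curves, and $\Sc$ is the set of curves. The thick part $\T^\epsilon_{g,n}$ consists of those $X$ on which every curve has hyperbolic length $\ell_X\ge\epsilon$.

A \emph{multicurve} is a formal sum $\alpha=\sum_{i=1}^ka_i\alpha_i$ of distinct, pairwise disjoint curves with nonzero integer coefficients, so that $1\le k\le\frac h2$. We put
\[
T_\alpha=\prod_{i=1}^kT_{\alpha_i}^{a_i},\qquad c_\alpha=\sum_{i=1}^k|a_i|,\qquad \ell_X(\alpha)=\sum_{i=1}^k|a_i|\,\ell_X(\alpha_i),
\]
where $T_{\alpha_i}$ is the Dehn twist about $\alpha_i$. As in \cite{Han}, $\ML^*(\ZZ)$ is the set of multicurves for which either all $a_i$ have the same sign (this includes $k=1$) or all $|a_i|\ge2$. The $\Mod_{g,n}$-orbit of $\gamma\in\ML^*(\ZZ)$ is written $\ML^*(\gamma)$. For a set $\A$ of multicurves let $D(\A)=\{T_\alpha\mid\alpha\in\A\}$. Thus $D(\ML^*(\gamma))$ is the conjugacy class of $T_\gamma$. Finally, $f_1(R)\stackrel{*A}{\sim}f_2(R)$ means
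\[
\frac1A\le\liminf_{R\to\infty}\frac{f_1(R)}{f_2(R)}\le\limsup_{R\to\infty}\frac{f_1(R)}{f_2(R)}\le A,
\]
and we set $F(X,Y)=e^{\frac h2d_\T(X,Y)}$ and $F_\gamma(X,Y)=c_\gamma^{h/2}F(X,Y)$.

\begin{theorem}[Han {\cite[Theorem 1.4]{Han}}]\label{main}
For each $S_{g,n}$ and $\epsilon>0$ there is $J>0$ with the following property. If $\gamma\in\ML^*(\ZZ)$ and $X,Y\in\T^\epsilon_{g,n}$, then
\[
|D(\ML^*(\gamma))\cdot Y\cap B_R(X)|\stackrel{*JF_\gamma(X,Y)}{\sim}n_X(\gamma)\,e^{\frac h2R}.
\]
Here $n_X(\gamma)$ is Mirzakhani's constant from Theorem \ref{mirzakhani}.
\end{theorem}

\begin{corollary}[Han {\cite[Corollary 1.5]{Han}}]\label{cor}
Let $M(\Sc)$ be the set of all powers of Dehn twists. With $J$, $X$, $Y$ as above,
\begin{align*}
|D(\Sc)\cdot Y\cap B_R(X)|&\stackrel{*JF(X,Y)}{\sim}n_X(\Sc)\,e^{\frac h2R},\\
|M(\Sc)\cdot Y\cap B_R(X)|&\stackrel{*8JF(X,Y)}{\sim}n_X(\Sc)\,e^{\frac h2R}\qquad\text{if }h>2.
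\end{align*}
\end{corollary}

Both statements follow from Mirzakhani's count of multicurves once $d_\T(X,T_\alpha X)$ is known up to additive error. This reduction is Han's, and we keep it. The difficulty lies in bounding the distance from below, because twists in opposite directions can partly cancel. Han bounds the hyperbolic length of a twisted geodesic using projections in $\mathbb H^2$, adds a second and finer argument for coefficients $\pm2$, and passes to distances through short markings and the theorems of Choi--Rafi \cite{CR} and Lenzhen--Rafi--Tao \cite{LRT}. We replace all of this by the inequality
\begin{equation}\label{key}
i(T_\alpha\beta,\beta)\ge\sum_{i=1}^k(|a_i|-1)\,i(\alpha_i,\beta)^2,
\end{equation}
valid for every multicurve $\alpha$ and curve $\beta$. A few lines of extremal length then give the following, with no thickness hypothesis.

\begin{theorem}\label{distance}
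For every $X\in\T_{g,n}$ and every $\alpha=\sum_{i=1}^ka_i\alpha_i\in\ML^*(\ZZ)$,
\[
\frac1h\sum_{i=1}^k|a_i|\,\Ext_X(\alpha_i)\;\le\;e^{d_\T(X,T_\alpha X)}\;\le\;1+\sum_{i=1}^k|a_i|\,\Ext_X(\alpha_i).
\]
\end{theorem}

The closest predecessor of \eqref{key} is Ivanov's inequality \cite[Lemma 4.2]{Ivanov}. It has $|a_i|-2$ in place of $|a_i|-1$, and so says nothing for coefficients $\pm2$. Stukow \cite{Stukow} has a bound of the same shape as \eqref{key} for powers of one twist on a nonorientable surface. A related formula in \cite{dP} is discussed in Remark \ref{example}. From \cite[Section 3]{Han} we borrow the idea of recording the lifts of $\alpha$ that a geodesic meets just before and just after a given lift, though we use only their order. For $k=1$, the distance in Theorem \ref{distance} was computed exactly by Marden and Masur \cite{MM}. The relation between Teichm\"uller distance and intersection number that we use goes back to \cite{Kerckhoff,GM} and is developed in \cite{Miyachi}.

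Section \ref{background} lists the standard results we need. No result of \cite{Han} is used. We prove \eqref{key} in Section \ref{twisting}, Theorem \ref{distance} in Section \ref{coarse}, and Theorem \ref{main} and Corollary \ref{cor} in Section \ref{counting}.

\section{Background}\label{background}

\subsection{Mapping Class Group and Dehn twists}\label{mcg}
We use the following textbook estimate for twists in a single direction.

\begin{proposition}[{\cite[Proposition 3.4]{FM}}]\label{onesign}
If all coefficients of $\alpha=\sum a_i\alpha_i$ have the same sign, then for all $\beta,\nu\in\Sc$,
\[
\Bigl|\,i(T_\alpha\beta,\nu)-\sum_i|a_i|\,i(\alpha_i,\beta)\,i(\alpha_i,\nu)\Bigr|\le i(\beta,\nu).
\]
\end{proposition}

For an arbitrary multicurve $\alpha$, apply this to the factors $T_{\alpha_i}^{a_i}$ one at a time. None of them changes intersection numbers with any $\alpha_j$, so
\begin{equation}\label{upper}
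i(T_\alpha\beta,\nu)\le i(\beta,\nu)+\sum_i|a_i|\,i(\alpha_i,\beta)\,i(\alpha_i,\nu).
\end{equation}

The map $\alpha\mapsto T_\alpha$ is injective on multicurves \cite[Section 3.3 and Lemma 3.17]{FM}. The stabilizer of $Y\in\T_{g,n}$ is the orientation-preserving isometry group of $Y$. By the Hurwitz bound its order is at most $N=42(2g-2+n)$, since $Y$ has area $2\pi(2g-2+n)$ and an orientable hyperbolic $2$-orbifold has area at least $\pi/21$. Hence $\alpha\mapsto T_\alpha Y$ is at most $N$-to-one.

\subsection{Extremal Length}
The extremal length $\Ext_X(\beta)$ of a curve is the supremum, over conformal metrics on $X$, of the squared length of the class $\beta$ divided by the area. Write $\|\beta\|_X=\sqrt{\Ext_X(\beta)}$. Two classical formulas hold for all $X,Y\in\T_{g,n}$ and $\beta\in\Sc$:
\begin{equation}\label{classical}
e^{d_\T(X,Y)}=\sup_{\nu\in\Sc}\frac{\|\nu\|_Y}{\|\nu\|_X},\qquad\qquad
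\|\beta\|_X=\sup_{\nu\in\Sc}\frac{i(\beta,\nu)}{\|\nu\|_X}.
\end{equation}
The first is Kerckhoff's formula \cite[Theorem 4]{Kerckhoff}. The second is Minsky's inequality $i(\beta,\nu)\le\|\beta\|_X\|\nu\|_X$ \cite[Lemma 5.1]{Minsky93} together with its sharpness \cite[Theorem 5.1]{GM}. (Equality is attained by a measured foliation, which can be approximated by weighted curves.) See \cite{Miyachi} for both formulas on surfaces with punctures.

On the thick part, extremal and hyperbolic length are comparable. That is, there is $C=C(g,n,\epsilon)$ such that
\begin{equation}\label{compare}
C^{-1}\ell_X(\beta)^2\le\Ext_X(\beta)\le C\,\ell_X(\beta)^2\qquad(X\in\T_{g,n}^\epsilon,\ \beta\in\Sc).
\end{equation}
Indeed, the ratio $\Ext_X(\beta)/\ell_X(\beta)^2$ extends to a positive, continuous, $\Mod_{g,n}$-invariant function on $\T_{g,n}\times\mathcal{PML}$. The space $\mathcal{PML}$ of projective measured laminations is compact, and so is $\T_{g,n}^\epsilon/\Mod_{g,n}$ by Mumford's criterion. See also \cite[Lemma 4.3]{Minsky96}.

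\subsection{Counting Simple Closed Geodesics}
For a multicurve $\gamma$, let $s_X(L,\gamma)$ be the number of $\alpha\in\Mod_{g,n}\cdot\gamma$ with $\ell_X(\alpha)\le L$.

\begin{theorem}[Mirzakhani {\cite[Theorem 1.1]{Mirzakhani}}]\label{mirzakhani}
For every multicurve $\gamma$ and $X\in\T_{g,n}$, the limit $n_X(\gamma)=\lim_{L\to\infty}s_X(L,\gamma)/L^h$ exists and is positive.
\end{theorem}

Mirzakhani's statement has positive coefficients and does not permute the punctures, but neither point matters. Forgetting signs maps the orbit of $\gamma$ onto the orbit of a positive multicurve, preserving length, with fibers of a constant finite size. Also, each orbit is a finite union of orbits of the subgroup fixing every puncture. Summing over the finitely many orbits of curves defines $s_X(L,\Sc)$ and $n_X(\Sc)$.

\section{The effect of twisting on intersection number}\label{twisting}

\begin{lemma}\label{lemma}
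For every multicurve $\alpha=\sum a_i\alpha_i$ and every curve $\beta$,
\[
i(T_\alpha\beta,\beta)\ge\sum_i(|a_i|-1)\,i(\alpha_i,\beta)^2.
\]
\end{lemma}

\begin{proof}
Fix a complete hyperbolic metric of finite area and realize all curves by geodesics. Call the lifts of the $\alpha_i$ to $\mathbb H^2$ \emph{walls}. The number $i(T_\alpha\beta,\beta)$ counts the $\pi_1$-orbits of crossing pairs $(u,v)$, where $u$ is a lift of $\beta$ and $v$ is a lift of $T_\alpha\beta$. Say that a crossing pair \emph{belongs} to a wall if that wall is the only one crossed by both $u$ and $v$.

Fix $i$ with $m=i(\alpha_i,\beta)>0$, put $a=|a_i|$, and choose a wall $A$ over $\alpha_i$. A pair belongs to at most one wall. It therefore suffices to find $(a-1)m^2$ pairs that belong to $A$ and are inequivalent under the stabilizer of $A$.

\smallskip\noindent\emph{The picture.}
Draw $A$ horizontally, and let $U$ and $V$ be the regions of the complement of the walls just below and just above it. Represent $T_\alpha$ by a diffeomorphism that is supported in thin annuli around the curves of $\alpha$ and preserves these curves. Let $\tilde T$ be the lift that is the identity on $U$ away from the lifted annuli. On $V$, away from the lifted annuli, $\tilde T$ equals $t^a$ for one of the two generators $t$ of the stabilizer of $A$. Moreover $\tilde T$ commutes with $t$. We call the direction in which $t$ translates ``right''.

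Each wall $P\ne A$ bounding $U$ or $V$ cuts off a closed half-plane $\hat P$ that does not contain $A$, and these half-planes are pairwise disjoint. So on each side of $A$ such walls are linearly ordered from left to right, and $P<tP$. The map $\tilde T$ sends $\hat P$ to $\hat P$ if $P$ is below $A$, and to $t^a\hat P$ if $P$ is above $A$.

The lifts of $\beta$ that cross $A$ are pairwise disjoint. Number them from left to right as $u_j$, $j\in\ZZ$, so that $tu_j=u_{j+m}$. Being periodic, $u_j$ crosses infinitely many walls in both directions. Let $P_j$ and $Q_j$ be the ones it crosses just below and just above $A$. Disjointness of the $u_j$ gives
\begin{equation}\label{monotone}
P_j\le P_{j+1},\qquad P_j<tP_j=P_{j+m},\qquad\text{and likewise for the }Q_j.
\end{equation}
Let $v_j$ be the geodesic with the same endpoints as $\tilde Tu_j$. The $v_j$ are distinct lifts of $T_\alpha\beta$, and $tv_j=v_{j+m}$. The geodesic $u_l$ runs from $\hat P_l$ to $\hat Q_l$, while $v_j$ runs from $\hat P_j$ to $t^a\hat Q_j=\hat Q_{j+am}$.

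Suppose that
\begin{equation}\label{good}
P_j<P_l\qquad\text{and}\qquad Q_l<Q_{j+am}.
\end{equation}
Then $v_j$ starts to the left of $u_l$ and ends to its right, so the two cross. Apart from $A$, the walls crossed by $u_l$ lie in $\hat P_l\cup\hat Q_l$, and those crossed by $v_j$ lie in $\hat P_j\cup\hat Q_{j+am}$. These four half-planes are disjoint, so $(u_l,v_j)$ belongs to $A$.

\smallskip\noindent\emph{The count.}
It remains to count the solutions $(j,l)$ of \eqref{good}. We count all pairs of integers modulo translation by $(m,m)$, which corresponds to the action of $t$.

Call a pair $r<s$ a \emph{$P$-tie} if $P_r=P_s$. By \eqref{monotone}, a $P$-tie has $s<r+m$, and $(r,s)$ and $(s,r+m)$ cannot both be $P$-ties. Each unordered pair of distinct residues modulo $m$ thus accounts for at most one $P$-tie, so there are at most $\binom m2$ of them. The same holds for $Q$-ties.

There are $m(am-1)$ pairs with $j<l<j+am$. By \eqref{monotone}, such a pair satisfies \eqref{good} unless $(j,l)$ is a $P$-tie or $(l,j+am)$ is a $Q$-tie. This leaves at least
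\[
m(am-1)-2\binom m2=(a-1)m^2
\]
solutions, as required.
\end{proof}

\begin{corollary}\label{lower}
If $\alpha\in\ML^*(\ZZ)$ and $\beta\in\Sc$, then $i(T_\alpha\beta,\beta)\ge\frac12\sum_i|a_i|\,i(\alpha_i,\beta)^2$.
\end{corollary}

\begin{proof}
If the coefficients have one sign, take $\nu=\beta$ in Proposition \ref{onesign}. Otherwise $|a_i|-1\ge\frac12|a_i|$ for every $i$, and Lemma \ref{lemma} applies.
\end{proof}

\begin{remark}\label{example}
This remark is not needed later. Some loss in Lemma \ref{lemma} is unavoidable; compare \cite[Example 3.6]{Han}. Let $\eta$ meet each of two disjoint curves $\alpha_1,\alpha_2$ once, and let $f=T_{\alpha_1}T_{\alpha_2}^{-1}$. Drawing $f\eta$ in a neighborhood of $\eta\cup\alpha_1\cup\alpha_2$ shows that $i(f\eta,\eta)=0$. Put $\beta_p=T_\eta^p\tau$, where $i(\tau,\eta)>0$. By Proposition \ref{onesign}, the numbers $m_i=i(\alpha_i,\beta_p)$ grow linearly in $p$. On the other hand, \eqref{upper} gives
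\[
i(f\beta_p,\beta_p)=i(T_\eta^{-p}T_{f\eta}^{p}f\tau,\tau)=O(p).
\]
An exact formula for $i(T_\alpha\beta,\beta)$, which would imply Lemma \ref{lemma}, is stated in \cite[Proposition 2.2 of the arXiv version]{dP}. Here it would give $i(f\beta_p,\beta_p)\ge\sum m_i(m_i-1)$. So it requires a further hypothesis on $\beta$, and we do not use it.
\end{remark}

\section{Coarse distance}\label{coarse}

\begin{proof}[Proof of Theorem \ref{distance}]
Write $\|\cdot\|=\|\cdot\|_X$ and $d=d_\T(X,T_\alpha X)=d_\T(X,T_\alpha^{-1}X)$. The two formulas in \eqref{classical} give
\[
e^{d}=\sup_{\beta\in\Sc}\frac{\|T_\alpha\beta\|}{\|\beta\|}=\sup_{\beta,\nu\in\Sc}\frac{i(T_\alpha\beta,\nu)}{\|\beta\|\,\|\nu\|}.
\]
For the upper bound, apply Minsky's inequality to each intersection number on the right of \eqref{upper}:
\[
i(T_\alpha\beta,\nu)\le\|\beta\|\,\|\nu\|\Bigl(1+\sum_i|a_i|\,\|\alpha_i\|^2\Bigr).
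\]
For the lower bound, take $\nu=\beta$. By Corollary \ref{lower} and \eqref{classical}, for each $i$,
\[
e^d\ge\frac{|a_i|}2\,\sup_{\beta\in\Sc}\frac{i(\alpha_i,\beta)^2}{\|\beta\|^2}=\frac{|a_i|}{2}\,\|\alpha_i\|^2.
\]
Now average over the $k\le\frac h2$ values of $i$.
\end{proof}

Put $w_X(\alpha)=\sum_i|a_i|\,\ell_X(\alpha_i)^2$ and $K=\max\{hC,\ C+\epsilon^{-2}\}$. On the thick part $w_X(\alpha)\ge\epsilon^2$, so Theorem \ref{distance} and \eqref{compare} give
\begin{equation}\label{thick}
K^{-1}w_X(\alpha)\le e^{d_\T(X,T_\alpha X)}\le K\,w_X(\alpha)\qquad(X\in\T^\epsilon_{g,n},\ \alpha\in\ML^*(\ZZ)).
\end{equation}
This recovers Han's coarse distance formula \cite[Theorem 4.2]{Han}.

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}\label{counting}

Let $J=NK^{h/2}$, which depends only on $g$, $n$ and $\epsilon$. Given $X,Y\in\T^\epsilon_{g,n}$, put
\[
\delta=d_\T(X,Y),\qquad L_-^2=K^{-1}e^{R-\delta},\qquad L_+^2=Ke^{R+\delta},
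\]
so that $L_\pm^h=\bigl(K^{h/2}F(X,Y)\bigr)^{\pm1}e^{\frac h2R}$. Since $T_\alpha$ is an isometry, $d_\T(X,T_\alpha Y)$ differs from $d_\T(X,T_\alpha X)$ by at most $\delta$. By Section \ref{mcg}, the map $\alpha\mapsto T_\alpha Y$ is at most $N$-to-one. Hence \eqref{thick} shows that, for any $\A\subset\ML^*(\ZZ)$,
\begin{equation}\label{sandwich}
\begin{split}
\tfrac1N\,\bigl|\{\alpha\in\A\mid w_X(\alpha)\le L_-^2\}\bigr|
&\le|D(\A)\cdot Y\cap B_R(X)|\\
&\le\bigl|\{\alpha\in\A\mid w_X(\alpha)\le L_+^2\}\bigr|.
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\A=\ML^*(\gamma)$. Every $\alpha\in\A$ satisfies
\[
w_X(\alpha)\le\ell_X(\alpha)^2\le c_\gamma\,w_X(\alpha),
\]
on the left because $|a_i|\ge1$ and on the right by the Cauchy--Schwarz inequality. So \eqref{sandwich} gives
\[
\tfrac1N\,s_X(L_-,\gamma)\le|D(\ML^*(\gamma))\cdot Y\cap B_R(X)|\le s_X(\sqrt{c_\gamma}\,L_+,\gamma).
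\]
Divide by $n_X(\gamma)e^{\frac h2R}$ and let $R\to\infty$. By Theorem \ref{mirzakhani}, the left side tends to $1/(JF(X,Y))\ge1/(JF_\gamma(X,Y))$, and the right side tends to $K^{h/2}F_\gamma(X,Y)\le JF_\gamma(X,Y)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $\A=\Sc$ the outer terms of \eqref{sandwich} are $\frac1Ns_X(L_-,\Sc)$ and $s_X(L_+,\Sc)$, and the first claim follows as above. Since $D(\Sc)\subset M(\Sc)$, this also gives the lower bound in the second claim.

For the upper bound take $\A=\{a\beta\mid\beta\in\Sc,\ a\in\ZZ\setminus\{0\}\}$, so that $D(\A)$ is $M(\Sc)$ without the identity. The last term of \eqref{sandwich} is $2\sum_{a\ge1}s_X(L_+/\sqrt a,\Sc)$. The ratio $s_X(L,\Sc)/L^h$ is bounded on $(0,\infty)$, because it vanishes for $L<\epsilon$ and converges as $L\to\infty$. If $h>2$, then $h\ge4$, and dominated convergence shows that this term is asymptotic to
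\[
2\Bigl(\sum_{a\ge1}a^{-h/2}\Bigr)n_X(\Sc)\,L_+^h\le 4JF(X,Y)\,n_X(\Sc)\,e^{\frac h2R}.\qedhere
\]
\end{proof}

\end{document}
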